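\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corr}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\HF}{H\mathbb{F}_p}
\newcommand{\Homeo}{\mathrm{Homeo}_c(\mathbb{R})}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Recovering the Sphere Spectrum from\\ Higher Topological Hochschild Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
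\maketitle

\begin{abstract}
Let $\Lambda_G\HF$ be the Loday construction of $\HF$ on a topological group $G$. When $G$ is an $n$-torus, its homotopy fixed points are known to have chromatic height $n-1$. We prove that, up to mod $p$ equivalence, tori are the only connected abelian groups of finite type for which the height is finite. For all the others the homotopy fixed points are the $p$-complete spherical cochains on $BG$. For $G=BC_p$ and $G=\mathbb{CP}^\infty$ they are the $p$-complete sphere itself.

This is part of a descent theorem from characteristic $p$ to the sphere. For $G=K(\Z/p,2)$, finite $p$-complete spectra are equivalent to equivariant perfect modules over the commutative $\F$-algebra $\Lambda_G\HF$. Topological cyclic homology satisfies the same descent, and Waldhausen's $K(\Sph)$ is $p$-adically the homotopy fixed points of a discrete group acting on the $K$-theory of a commutative $H\Z$-algebra.
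\end{abstract}

\section{Introduction}

For a space $X$ and a commutative ring spectrum $B$, the Loday construction $\Lambda_XB$ is the tensor of $B$ with $X$ among commutative ring spectra. The torus $T^n$ gives $n$-fold iterated topological Hochschild homology. Carlsson, Douglas and Dundas \cite{CDD} proposed its fixed points as a computable substitute for iterated algebraic $K$-theory, and Rognes \cite[Section 10]{Rognes} suggested that, for a Lie group $G$, passing from $B$ to $(\Lambda_GB)^{hG}$ raises chromatic height by the rank of $G$.

Veen \cite{Veen} showed that $v_{n-1}$ is non-zero in $k(n-1)_*(\Lambda_{T^n}\HF)^{hT^n}$ for $n\leq p$ when $p\geq5$, and for $n\leq2$ when $p=3$. Fang \cite{Fang} obtained similar detection results for the image of $J$. Zha \cite{Zha1} then proved that $(\Lambda_{T^n}\HF)^{hT^n}$ has height exactly $n-1$ for all $n$ and $p$, and in \cite{Zha2} determined the height for all $p$-local connective $B$.

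Behind this work is the question of how much of stable homotopy theory can be produced from $\F$ by a group action. A torus produces finitely many chromatic layers. We show that a single group can produce all of it: the sphere, and also the category of finite spectra.

Write $\Sph_p$ for the $p$-complete sphere. Call a connected topological abelian group \emph{$p$-toral} if $\pi_1$ has no $p$-torsion and the higher homotopy groups are finite of order prime to $p$. Theorem \ref{thm:dichotomy} and Corollary \ref{cor:sphere} give the following, at every prime.

\begin{thm}
Let $G$ be a connected topological abelian group with finitely generated homotopy groups. If $G$ is not $p$-toral, then the unit
$$\Sph_p^{BG}\longrightarrow(\Lambda_G\HF)^{hG}$$
is an equivalence of commutative ring spectra. If $G=K(\Z/p^r,m)$ with $r,m\geq1$, or $G=K(\Z,m)$ with $m\geq2$, then
$$(\Lambda_G\HF)^{hG}\simeq\Sph_p.$$
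\end{thm}

Thus one spectrum detects every power of every $v_n$, and every homotopy class of every finite $p$-complete spectrum. The case $G=BC_p$ shows that a limit of commutative $\F$-algebras over a $\pi$-finite space can have infinite height. The choice of $\HF$ is not important for this: $\Sph_p$ splits off $p$-adically for every connective $B$ in which $p$ is not invertible, see Corollary \ref{cor:allB}.

The theorem has a categorical form, proved in Corollary \ref{cor:finite}. Let $\Homeo$ be the discrete group of compactly supported homeomorphisms of the line. For a discrete group, $\Lambda_GB$ is the smash power of $B$ indexed by $G$.

\begin{thm}
Let $G=K(\Z/p,m)$ with $m\geq2$, or $G=\Homeo$. Base change is an equivalence of symmetric monoidal stable $\infty$-categories
$$\Perf(\Sph_p)\simeq\Perf(\Lambda_G\HF)^{hG}.$$
\end{thm}

The category $\Perf(\Lambda_G\HF)$ is $\F$-linear, but the action does not preserve the linear structure. Everything non-algebraic about finite spectra is therefore contained in the action. Theorem \ref{thm:K} gives the corresponding descent for $TC$ and $K$-theory, of which the following is a special case.

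\begin{thm}
For $G=\Homeo$ the map $K(\Sph)\to K(\Lambda_GH\Z)^{hG}$ is a $p$-adic equivalence at every prime $p$.
\end{thm}

The proofs do not calculate $\pi_*\Lambda_G\HF$. After smashing with $\HF$, the Loday construction has a complete filtration whose layers are extended powers of free $G$-modules. We call $G$ \emph{deep} if these layers have no homotopy fixed points. For an Eilenberg--Mac Lane group we verify this with the Verschiebung of the Pontryagin ring. Each $p$-th extended power destroys freeness over at most one generator in an infinite sequence, and freeness over the remaining generators is enough.

The vanishing argument for free modules is in the spirit of Lin's theorem \cite{Lin} that $\HF$ has no stable cohomotopy. Depth is a strong form of the vanishing of Klein's dualizing spectrum \cite{Klein}. The filtration is the Andr\'e--Quillen tower \cite{Kuhn,BM}, and the calculation of extended powers is Steenrod's.

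We do not classify the deep groups. Compact Lie groups are not among them, so the method says nothing about Rognes's prediction for compact non-abelian groups.

\section*{Organization}
Section \ref{sec:loday} sets up the filtration, and Section \ref{sec:deep} introduces deep groups. The homotopy fixed points are calculated in Section \ref{sec:calc}, and the chromatic consequences are drawn in Section \ref{sec:periodic}. Sections \ref{sec:perf} and \ref{sec:K} treat perfect modules and $K$-theory. The proof that Eilenberg--Mac Lane groups are deep is postponed to Section \ref{sec:ext}, which is independent of Sections \ref{sec:calc}--\ref{sec:K}.

\section{The Loday Functor}\label{sec:loday}

We work in $\infty$-categories and write $\otimes$ for the smash product. From now on $k$ denotes both $\F$ and $\HF$, and $k[X]=k\otimes\Sigma^\infty_+X$. A group is a group object in spaces, and a $G$-object is a functor out of $BG$. We write $M^{BG}$ for the homotopy fixed points of a trivial action. A spectrum is $p$-adically zero if it vanishes modulo $p$, and similarly for $p$-adic equivalences. Reduction modulo $p$ commutes with all limits and colimits. The height of a commutative ring spectrum $R$ is the supremum of the $n$ with $K(n)_*R\neq0$, or $-1$ if there are none.

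\begin{defn}
The Loday construction $\Lambda_XB$ is the colimit of the constant diagram $B$ over $X$ in commutative ring spectra. We write $\Lambda^k_X$ for the same construction in commutative $k$-algebras. A group $G$ acts on $\Lambda_GB$ by left translation. We call $B$ \emph{$p$-connected} if it is connective and $\pi_0(B)/p\cong\F$.
\end{defn}

Examples of $p$-connected rings are $k$, $H\Z$, $ku$, $tmf$ and $MU$. Since colimits commute, there are natural equivalences
$$\Lambda_X\Lambda_YB\simeq\Lambda_{X\times Y}B,\qquad k\otimes\Lambda_XB\simeq\Lambda^k_X(k\otimes B).$$

\begin{prop}\label{prop:filt}
Let $B$ be $p$-connected. There are a $1$-connective $k$-module $L$ and a multiplicative filtration
$$k\otimes\Lambda_XB=F^0\leftarrow F^1\leftarrow F^2\leftarrow\cdots,$$
natural in $X$ and $B$, such that $F^j$ is $j$-connective, $F^0/F^1=k$, and
$$F^j/F^{j+1}\simeq\big(k[X^j]\otimes_kL^{\otimes_kj}\big)_{h\Sigma_j}.$$
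\end{prop}
\begin{proof}
We use the adic filtration of an augmented commutative $k$-algebra $A$, see \cite[Section 5]{BM}. It is natural and multiplicative, it preserves colimits, and on a free algebra it is the filtration by word length. Its associated graded is naturally the free algebra on the cotangent fibre $\cot(A)$, placed in weight one.

If the augmentation ideal is $1$-connective, the bar resolution writes $A$ as a realization of free algebras on $1$-connective modules. Hence $\cot(A)$ is $1$-connective and $F^j$ is $j$-connective.

Both $k\otimes B$ and $A=\Lambda_X^k(k\otimes B)$ are connective with $\pi_0=k$, so truncation augments them. Put $L=\cot(k\otimes B)$. As $\cot$ preserves colimits, $\cot(A)\simeq k[X]\otimes_kL$, and the formula follows.
\end{proof}

Homotopy fixed points do not preserve connectivity. All our convergence arguments use the following observation instead.

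\begin{lemma}\label{lem:tower}
Let $Z=Z^0\leftarrow Z^1\leftarrow\cdots$ be a tower of $G$-spectra whose connectivity tends to infinity. If $(Z^j/Z^{j+1})^{hG}=0$ for all $j$, then $Z^{hG}=0$.
\end{lemma}
\begin{proof}
We have $Z\simeq\lim_jZ/Z^j$, and $(-)^{hG}$ preserves limits.
\end{proof}

Suppose $Z$ is obtained from a bounded below object $M$ by smashing with bounded below objects and taking homotopy orbits. The lemma then applies to the tower induced by the connective covers of $M$. To prove $Z^{hG}=0$ we may therefore assume that $M$ is concentrated in degree zero. We call this \emph{reducing to discrete $M$}.

\section{Deep Groups}\label{sec:deep}

\begin{defn}
A group $G$ is \emph{deep} (at $p$) if
$$\Big(\big(k[G^j]\otimes_kN\big)_{h\Sigma_j}\Big)^{hG}=0$$
for every $j\geq1$ and every bounded below $k$-module $N$ with an action of $G\times\Sigma_j$. Here $G$ acts on $G^j$ by diagonal left translation.
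\end{defn}

\begin{thm}\label{thm:deep}
The following groups are deep.
\begin{enumerate}
\item The groups $K(\Z/p^r,m)$ for $r,m\geq1$, and $K(\Z,m)$ for $m\geq2$.
\item Any product $G_1\times G_2$ in which $G_1$ is deep.
\item Any discrete group which is the union of subgroups $G_1\subseteq G_2\subseteq\cdots$ such that the centralizer of each $G_i$ contains $\Z^n$ for every $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 is Proposition \ref{prop:EM}. For part 2, apply the definition for $G_1$ to the module $k[G_2^j]\otimes_kN$. The $G_1$-fixed points vanish, and hence so do the $G_1\times G_2$-fixed points.

For part 3, let $M$ be a homotopy group of $(k[G^j]\otimes_kN)_{h\Sigma_j}$. By Lemma \ref{lem:tower} it suffices to show that $H^*(G;M)=0$.

The module $M$ is a direct sum indexed by the $\Sigma_j$-orbits in $G^j$, and $G$ permutes the summands. The stabilizer of an orbit acts freely on that orbit, so it is finite. Therefore the restriction of $M$ to a torsion-free subgroup is induced from the trivial group. For a subgroup $A\cong\Z^n$, Poincar\'e duality gives
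$$H^s(A;M)\cong H_{n-s}(A;M)=0\qquad\text{for }s<n.$$

Fix $i$ and $s$, and choose such an $A$ centralizing $G_i$, with $n>s$. Then $A$ is central in $G_iA$, so $H^s(G_iA;M)=0$ by the Lyndon--Hochschild--Serre spectral sequence. Since $A$ is finitely generated, $G_iA\subseteq G_{i'}$ for some $i'$. Thus the tower $\{H^s(G_i;M)\}_i$ is pro-zero for every $s$, and the Milnor sequence gives $H^*(G;M)=0$.
\end{proof}

Part 3 applies, at every prime, to $GL_\infty(\Z)$ and to $\Homeo$. In the second case take $G_i$ to be the homeomorphisms supported in $[-i,i]$, and generate $\Z^n$ by homeomorphisms with disjoint supports outside this interval.

\section{Calculating the Homotopy Fixed Points}\label{sec:calc}

The auxiliary group $\Gamma$ in the next proposition is needed only in Section \ref{sec:K}.

\begin{prop}\label{prop:vanish}
Let $G$ be deep, let $B$ be $p$-connected with an action of a group $\Gamma$, and let $Q$ be the cofibre of the unit $\Sph\to\Lambda_GB$. For every bounded below $G\times\Gamma$-spectrum $M$, the spectrum
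$$\big((Q\otimes M)_{h\Gamma}\big)^{hG}$$
is $p$-adically zero.
\end{prop}
\begin{proof}
We must show that the spectrum vanishes when $M$ is replaced by $M/p$. The homotopy groups of $M/p$ are killed by $p^2$. After reducing to discrete $M$ and filtering by powers of $p$, we may assume that $M$ is an $\F$-vector space with an action of $\pi_0(G\times\Gamma)$. In particular $M$ is a $k$-module, equivariantly.

The unit of $k\otimes\Lambda_GB$ is an equivariant section of its augmentation. So $k\otimes Q\simeq F^1$, and $Q\otimes M\simeq F^1\otimes_kM$. Now filter by the spectra $(F^j\otimes_kM)_{h\Gamma}$, $j\geq1$, whose connectivity tends to infinity. The group $\Gamma$ acts trivially on $G^j$, so by Proposition \ref{prop:filt} the $j$-th layer is
$$\big(k[G^j]\otimes_kN_j\big)_{h\Sigma_j},\qquad N_j=\big(L^{\otimes_kj}\otimes_kM\big)_{h\Gamma}.$$
Each $N_j$ is bounded below, so the layers have no $G$-homotopy fixed points. Lemma \ref{lem:tower} finishes the proof.
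\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be deep and let $B$ be $p$-connected. For every bounded below $G$-spectrum $M$, the map
$$M^{hG}\longrightarrow(M\otimes\Lambda_GB)^{hG}$$
is a $p$-adic equivalence. In particular $(\Lambda_Gk)^{hG}\simeq\Sph_p^{BG}$ as commutative ring spectra.
\end{thm}
\begin{proof}
The first claim is Proposition \ref{prop:vanish} with $\Gamma$ trivial. For the second, take $M=\Sph$. The spectrum $\Lambda_Gk$ is a $k$-module once the action is forgotten, so it and its homotopy fixed points are $p$-complete.
\end{proof}

To identify $\Sph_p^{BG}$ we use two known results. C.-N. Lee \cite{Lee} deduced from the Segal conjecture that
\begin{equation}\label{eq:lee}
F(\Sigma^\infty K(\pi,m),\Sph_p)=0\qquad\text{for $\pi$ finite abelian and $m\geq2$.}
\end{equation}
Mather \cite{Mather} proved that $B\Homeo$ has the integral homology of a point.

\begin{corr}\label{cor:sphere}
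Let $G$ be $K(\Z/p^r,m)$ with $r,m\geq1$, or $K(\Z,m)$ with $m\geq2$, or $\Homeo$. For every $p$-connected $B$, the unit $\Sph\to(\Lambda_GB)^{hG}$ is a $p$-adic equivalence.
\end{corr}
\begin{proof}
By Theorems \ref{thm:deep} and \ref{thm:main} we need $\Sph_p^{BG}\simeq\Sph_p$. This is \eqref{eq:lee} in the first case and Mather's theorem in the third. The second case follows from \eqref{eq:lee} because the Bockstein $\operatorname{colim}_rK(\Z/p^r,m)\to K(\Z,m+1)$ is a mod $p$ homology equivalence.
\end{proof}

\section{Periodic Elements}\label{sec:periodic}

\begin{corr}\label{cor:allB}
Let $G$ be deep, and let $B$ be a connective commutative ring spectrum with $\pi_0(B)/p\neq0$. Then the unit from $\Sph_p$ to the $p$-completion of $(\Lambda_GB)^{hG}$ has a retraction. In particular $(\Lambda_GB)^{hG}$ has infinite height, and for each $n\geq1$ the map
$$k(n)_*=\F[v_n]\longrightarrow k(n)_*(\Lambda_GB)^{hG}$$
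is split injective.
\end{corr}
\begin{proof}
Choose a ring map $B\to\kappa$ to a perfect field of characteristic $p$. Let $\mathbb W$ be the spherical Witt vectors of $\kappa$ \cite[Example 5.2.7]{Lurie}. This is a connective $p$-complete commutative ring spectrum with $k\otimes\mathbb W\simeq\kappa$. Collapsing $G$ to a point in the second factor gives an equivariant ring map
$$\Lambda_GB\to\Lambda_G\kappa\simeq\Lambda_Gk\otimes\Lambda_G\mathbb W\to\Lambda_Gk\otimes\mathbb W.$$
By Theorem \ref{thm:main}, the homotopy fixed points of the target are $p$-adically $\mathbb W^{BG}$. This maps to $\mathbb W$ by evaluation at the base point.

Finally, lift an $\F$-basis of $\kappa$ containing $1$ to $\pi_0\mathbb W$. The resulting map from a sum of spheres is a mod $p$ homology equivalence, hence a $p$-adic equivalence. Projection to the summand of $1$ is a retraction $\mathbb W\to\Sph_p$. The remaining claims follow because $k(n)_*$ does not see $p$-completion.
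\end{proof}

Smashing the retraction with a finite spectrum shows that all of its $p$-adic homotopy, periodic or not, is detected.

\begin{thm}\label{thm:dichotomy}
Let $G$ be a connected topological abelian group with finitely generated homotopy groups, and let $n$ be the rank of $\pi_1G$.
\begin{enumerate}
\item If $G$ is $p$-toral, then $(\Lambda_Gk)^{hG}\simeq(\Lambda_{T^n}k)^{hT^n}$, which has height $n-1$.
\item Otherwise $(\Lambda_Gk)^{hG}\simeq\Sph_p^{BG}$, which has infinite height.
\end{enumerate}
\end{thm}
\begin{proof}
As a group, $G$ is equivalent to a product of Eilenberg--Mac Lane groups of cyclic groups. If $G$ is not $p$-toral, one of the factors is as in part 1 of Theorem \ref{thm:deep}. Then $G$ is deep, and Theorem \ref{thm:main} and Corollary \ref{cor:allB} apply.

If $G$ is $p$-toral, then $G\simeq T^n\times G'$, where $G'$ and $BG'$ have the mod $p$ homology of a point. By Proposition \ref{prop:filt}, the projection $\Lambda_Gk\to\Lambda_{T^n}k$ is a mod $p$ homology equivalence of connective $p$-complete spectra, so it is an equivalence. The group $G'$ acts trivially on the target, and taking $G'$-homotopy fixed points does not change it. The height is given by \cite[Theorem 1.1]{Zha1} for $n\geq1$, and is that of $k$ for $n=0$.
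\end{proof}

\section{Perfect Modules}\label{sec:perf}

Let $G$ be deep, let $B$ be $p$-connected, and let $R$ be the $p$-completion of $\Lambda_GB$. An object of $\Perf(R)^{hG}$ is an $R$-module in $G$-spectra whose underlying $R$-module is perfect. We write $\Perf(C)^{BG}$ for local systems of perfect $C$-modules on $BG$. We first prove descent after base change to characteristic $p$.

\begin{lemma}\label{lem:C}
Let $C$ be a connective commutative ring spectrum admitting a commutative $k$-algebra structure, and put $R_C=C\otimes R$. Base change
$$\Perf(C)^{BG}\longrightarrow\Perf(R_C)^{hG}$$
is an equivalence.
\end{lemma}
\begin{proof}
On mapping spectra from $M$ to $M'$ the functor is
$$(M^\vee\otimes_CM')^{hG}\longrightarrow\big((M^\vee\otimes_CM')\otimes\Lambda_GB\big)^{hG}.$$
Both sides are $k$-modules, so this is an equivalence by Theorem \ref{thm:main}.

For essential surjectivity, filter $R_C=C\otimes_k(k\otimes\Lambda_GB)$ by $F^j_C=C\otimes_kF^j$. This is an equivariant filtration by $R_C$-modules. The quotient $R_C/F_C^1$ is $C$, and by multiplicativity $R_C$ acts on the layers through $C$.

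Given $N$ in $\Perf(R_C)^{hG}$, put $M=N\otimes_{R_C}C$. We look for an equivariant $C$-linear section of $N\to M$. The obstruction lies in the homotopy of $Z^{hG}$, where
$$Z=M^\vee\otimes_C\big(N\otimes_{R_C}F^1_C\big).$$
Replacing $F^1_C$ by $F^j_C$ gives a tower whose connectivity tends to infinity. Its layers are
$$(M^\vee\otimes_CM)\otimes_kF^j/F^{j+1},\qquad j\geq1.$$
They have no homotopy fixed points, by Proposition \ref{prop:filt} and the depth of $G$. So $Z^{hG}=0$, and the section exists.

The section extends to an equivariant map $R_C\otimes_CM\to N$, which becomes an equivalence after applying $-\otimes_{R_C}C$. Its cofibre is bounded below and $\pi_0R_C=\pi_0C$. Looking at the lowest homotopy group shows that the cofibre is zero.
\end{proof}

Let $C^\bullet=k^{\otimes(\bullet+1)}$. By Bousfield \cite[Theorem 6.6]{Bousfield}, $\Tot(C^\bullet\otimes X)$ is the $p$-completion of $X$ whenever $X$ is bounded below. The following consequence is standard.

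\begin{lemma}\label{lem:adams}
The functor $\Perf(\Sph_p)\to\Tot\Perf(C^\bullet)$ is an equivalence. The functor $\Perf(R)\to\Tot\Perf(C^\bullet\otimes R)$ is fully faithful.
\end{lemma}
\begin{proof}
In both cases the mapping spectra are bounded below and $p$-complete, so Bousfield's theorem gives full faithfulness.

Let $M^\bullet$ be a non-zero object of $\Tot\Perf(C^\bullet)$, and let $d$ be the lowest degree of the finite-dimensional vector space $\pi_*M^0$. The cosimplicial group $\pi_*M^\bullet$ is the cobar complex of $\pi_*M^0$ over the dual Steenrod algebra. Its normalization in cosimplicial degree $s$ begins in degree at least $d+s$. Hence the fibres in the $\Tot$-tower are $d$-connective, and $\pi_d\Tot M^\bullet\to\pi_dM^0$ is onto.

We obtain a map $\Sigma^dC^\bullet\to M^\bullet$ which is injective on homotopy in cosimplicial degree zero. Passing to its cofibre lowers the dimension of $\pi_*M^0$ by one. By induction, $M^\bullet$ lies in the essential image.
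\end{proof}

\begin{thm}\label{thm:perf}
Base change $\Perf(\Sph_p)^{BG}\to\Perf(R)^{hG}$ is a symmetric monoidal equivalence.
\end{thm}
\begin{proof}
Consider the commutative square
$$\xymatrix{
\Perf(\Sph_p)^{BG}\ar[r]\ar[d]&\Perf(R)^{hG}\ar[d]\\
\Tot\Perf(C^\bullet)^{BG}\ar[r]&\Tot\Perf(C^\bullet\otimes R)^{hG}.}$$
Limits preserve equivalences and fully faithful functors. By Lemma \ref{lem:adams}, the left functor is an equivalence and the right one is fully faithful. By Lemma \ref{lem:C}, the bottom functor is an equivalence. So the right functor is also essentially surjective, and the top functor is an equivalence.
\end{proof}

\begin{corr}\label{cor:finite}
If $G=K(\Z/p,m)$ with $m\geq2$, or $G=\Homeo$, then $\Perf(\Sph_p)\simeq\Perf(R)^{hG}$.
\end{corr}
\begin{proof}
We show that the constant local system functor $\Perf(\Sph_p)\to\Perf(\Sph_p)^{BG}$ is an equivalence. It is fully faithful because $X^{BG}\simeq X$ for $X=\Sph_p$, and hence for all perfect $X$. It remains to show that every pointed map $BG\to B\Aut(M)$ is null when $M$ is perfect.

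Let $G=K(\Z/p,m)$. The bar filtration of $BG$ has quotients $\Sigma^sG^{\wedge s}$ for $s\geq1$. As $G$ is connected,
$$\Map_*\big(\Sigma^sG^{\wedge s},B\Aut(M)\big)\simeq\Omega^\infty F\big(\Sigma^{s-1}\Sigma^\infty G^{\wedge s},\End(M)\big).$$
This is contractible by \eqref{eq:lee}, since $\End(M)$ is perfect. Induction on $s$ and passage to the limit show that $\Map_*(BG,B\Aut(M))$ is contractible.

Let $G=\Homeo$. On each interval of the complement of its fixed set, an element of $G$ is conjugate to a translation. So every element has roots of all orders, and $G$ has no non-trivial finite quotient. The group $\pi_0\Aut(M)$ is profinite, being the units of a $\Z_p$-algebra which is finitely generated as a module. The map therefore lifts to the universal cover of $B\Aut(M)$. A map from an acyclic space to a simply connected space is null.
\end{proof}

\section{Algebraic $K$-Theory}\label{sec:K}

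\begin{thm}\label{thm:K}
Let $G$ be deep, let $B$ be $p$-connected, and let $A$ be a connective associative ring spectrum. Then
$$TC(A)^{BG}\longrightarrow TC(A\otimes\Lambda_GB)^{hG}$$
is a $p$-adic equivalence. If $\pi_0B=\Z$, the same holds with $K$ in place of $TC$.
\end{thm}
\begin{proof}
There is a $G\times S^1$-equivariant equivalence
$$THH(A\otimes\Lambda_GB)\simeq THH(A)\otimes\Lambda_G\,THH(B),$$
and $THH(B)$ is $p$-connected. So the cofibre of $THH(A)\to THH(A\otimes\Lambda_GB)$ is $X=THH(A)\otimes Q$, where $Q$ is the cofibre of $\Sph\to\Lambda_G\,THH(B)$.

For a connective ring spectrum, $TC$ is $p$-adically the fibre of a natural map $THH^{hS^1}\to THH^{tS^1}$ \cite[Corollary 1.5]{NS}. There is also the norm sequence
$$\Sigma X_{hS^1}\to X^{hS^1}\to X^{tS^1}.$$
It therefore suffices to show that $(X^{hS^1})^{hG}\simeq(X^{hG})^{hS^1}$ and $(X_{hS^1})^{hG}$ are $p$-adically zero. These are Proposition \ref{prop:vanish} with $\Gamma$ trivial and with $\Gamma=S^1$.

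If $\pi_0B=\Z$, then $\pi_0\Lambda_GB=\Z$, so $A\to A\otimes\Lambda_GB$ is an isomorphism on $\pi_0$. For such a map of connective ring spectra, the cyclotomic trace identifies the cofibres in $K$-theory and in $TC$ \cite[Theorem 7.0.0.2]{DGM}. The identification is natural, hence $G$-equivariant.
\end{proof}

For $G=\Homeo$ we have $K(A)^{BG}\simeq K(A)$ by Mather's theorem. Taking $A=\Sph$ and $B=H\Z$ gives the third theorem of the introduction.

\section{Extended Powers}\label{sec:ext}

Let $G$ be $K(\Z/p^r,m)$ with $r,m\geq1$, or $K(\Z,m)$ with $m\geq2$. The Pontryagin ring $H=H_*(G;k)$ is a connected, commutative and cocommutative Hopf algebra of finite type. We need two facts from Cartan's calculation \cite{Cartan}:
\begin{itemize}
\item $x^p=0$ for every $x\in H$ of positive degree;
\item $H^*(G;k)$ contains a non-nilpotent element of positive degree.
\end{itemize}

Let $V\colon H\to H$ be the Verschiebung, the dual of the $p$-th power map on cohomology. It is a Hopf algebra map which divides degrees by $p$. If $p$ is odd, its image lies in even degrees.

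\begin{lemma}\label{lem:y}
There are elements $y_0,y_1,\ldots\in H$ of positive degree, even if $p$ is odd, with $Vy_{i+1}=y_i$, such that for each $a\geq0$ the ring $H$ is free over
$$N_a=k[y_i\mid i\geq a]/(y_i^p).$$
\end{lemma}
\begin{proof}
Consider the sub Hopf algebra $H'=\bigcap_aV^aH$. Since $H$ is finite in each degree, $V$ maps $H'$ onto itself. For the same reason, the non-nilpotent cohomology class shows that $H'\neq k$.

Choose $y_0\neq0$ in the lowest positive degree of $H'$, and successive preimages $y_i\in H'$. The element $y_0$ is indecomposable in $H'$, and $V$ preserves decomposables. So all the $y_i$ are indecomposable in $H'$, and they lie in distinct degrees.

By Borel's structure theorem \cite[Theorem 7.11]{MM}, $H'$ is a tensor product of algebras $k[z]/(z^p)$. Counting dimensions shows that any minimal homogeneous generating set can serve as the elements $z$. Thus $H'$ is free over $N_a$. Finally $H$ is free over $H'$ by \cite[Theorem 4.4]{MM}.
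\end{proof}

The homotopy groups of a $k$-module $Z$ with $G$-action form an $H$-module. Call $Z$ \emph{$a$-free} if $\pi_*Z$ is bounded below and free over $N_a$. Then $k[G]$ is $0$-free, and an $a$-free object is $(a+1)$-free. Recall that a bounded below graded module $M$ over a connected algebra is free if and only if $\Tor_1(k,M)=0$.

\begin{lemma}\label{lem:free}
If $Z$ is $a$-free for some $a$, then $Z^{hG}=0$.
\end{lemma}
\begin{proof}
Put $M=\pi_*Z$. We have $Z^{hG}=F_{k[G]}(k,Z)$, so there is a conditionally convergent spectral sequence
$$\Ext_H(k,M)\Rightarrow\pi_*Z^{hG}.$$
It suffices to show that its $E_2$-term vanishes. As $H$ is commutative and free over $N_a$, the change of rings spectral sequence reduces this to $\Ext_{N_a}(k,M)=0$.

Let $N_{a,b}$ be the subalgebra generated by $y_a,\ldots,y_b$. Then $N_a$ is free over $N_{a,b}$, and $k=\operatorname{colim}_bN_a\otimes_{N_{a,b}}k$. So a Milnor sequence computes $\Ext_{N_a}(k,M)$ from the tower $\{\Ext_{N_{a,b}}(k,M)\}_b$.

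Each $N_{a,b}$ is a finite-dimensional Frobenius algebra, and $M$ is free over it, hence injective. Thus $\Ext_{N_{a,b}}(k,M)$ is the socle $(y_a\cdots y_b)^{p-1}M$, in cohomological degree zero. Since $M$ is bounded below, this vanishes in any fixed internal degree once $b$ is large.
\end{proof}

\begin{lemma}\label{lem:power}
Let $Z$ be $a$-free.
\begin{enumerate}
\item If $Z'$ is a bounded below $k$-module with $G$-action, then $Z\otimes_kZ'$ is $a$-free.
\item The extended power $(Z^{\otimes_kp})_{hC_p}$ is $(a+1)$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=\pi_*Z$ and $M'=\pi_*Z'$. Filter $M\otimes M'$ by the $H$-submodules $M\otimes M'_{\geq n}$. Since $H$ is connected, the layers are sums of shifts of $M$. The quotient by each submodule is therefore free over $N_a$. The connectivity of the submodules tends to infinity, so $\Tor_1^{N_a}(k,M\otimes M')$ vanishes in each degree. This proves part 1.

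For part 2, put $T=M^{\otimes p}$, which is free over $N_{a+1}$ by part 1. A generator $\sigma$ of $C_p$ acts $H$-linearly on $T$. Let $\nu=1+\sigma+\cdots+\sigma^{p-1}=(\sigma-1)^{p-1}$ be the norm, and put
$$I_0=\im(\sigma-1),\qquad I_1=\im\nu.$$

\emph{The Tate groups are free.} A homogeneous basis of $M$ splits $T$ into free $C_p$-modules and the trivial modules spanned by the elements $x^{\otimes p}$. Hence $x\mapsto[x^{\otimes p}]$ identifies $M$, with degrees multiplied by $p$, with each of the groups
$$\ker(\nu)/I_0\qquad\text{and}\qquad\ker(\sigma-1)/I_1.$$
For $h\in H$, the $p$-fold coproduct of $h$ is $C_p$-invariant. It equals $(Vh)^{\otimes p}$ plus a norm, as one sees by pairing with $u^{\otimes p}$ for $u$ in a dual basis. A norm times the invariant element $x^{\otimes p}$ is again a norm, and norms vanish in both groups. Therefore
$$y_{i+1}\cdot[x^{\otimes p}]=[(y_ix)^{\otimes p}].$$
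As $M$ is free over $N_a$, both groups are free over $N_{a+1}$. They are the groups $H_s(C_p;T)$ for $s>0$.

\emph{The coinvariants are free.} Work over $N_{a+1}$. By the previous step, $\ker\nu$ is the sum of $I_0$ and a free module, and $\ker(\sigma-1)$ is the sum of $I_1$ and a free module. The exact sequences
$$0\to\ker(\sigma-1)\to T\to I_0\to0,\qquad0\to\ker\nu\to T\to I_1\to0$$
give degree-preserving isomorphisms $\Tor_{n+1}(k,I_\epsilon)\cong\Tor_n(k,I_{1-\epsilon})$ for $n\geq1$ and $\epsilon=0,1$. So $\Tor_1(k,I_\epsilon)\cong\Tor_{2n+1}(k,I_\epsilon)$ for all $n$. The connectivity of the right hand side tends to infinity with $n$, so $I_0$ and $I_1$ are free. The exact sequence
$$0\to\ker(\nu)/I_0\to T/I_0\xrightarrow{\ \nu\ }I_1\to0$$
now shows that $H_0(C_p;T)=T/I_0$ is free.

\emph{Conclusion.} The homotopy orbit spectral sequence
$$H_s(C_p;T)\Rightarrow\pi_*(Z^{\otimes_kp})_{hC_p}$$
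is one of $H$-modules. It collapses, because after forgetting the $G$-action $Z$ is equivalent to a complex with zero differential. The abutment thus has an exhaustive increasing filtration by $H$-submodules whose layers are free over $N_{a+1}$. So it is free.
\end{proof}

\begin{prop}\label{prop:EM}
The group $G$ is deep.
\end{prop}
\begin{proof}
We must show that $(k[G^j]\otimes_kN)_{h\Sigma_j}$ has no $G$-homotopy fixed points. Reduce to discrete $N$. Since $G$ is connected, it then acts trivially on $N$.

Let $P$ be a Sylow $p$-subgroup of $\Sigma_j$. By the transfer, the $\Sigma_j$-homotopy orbits are a $G$-equivariant retract of the $P$-homotopy orbits. The augmentation ideal of $k[P]$ is nilpotent, so $N$ has a finite filtration on whose layers $P$ acts trivially. We are reduced to $k[G^j]_{hP}\otimes_kN'$ for a vector space $N'$.

The group $P$ is a product of iterated wreath products of $C_p$. Hence $k[G^j]_{hP}$ is a non-empty tensor product of objects obtained from $k[G]$ by applying $Z\mapsto(Z^{\otimes_kp})_{hC_p}$ finitely many times. By Lemma \ref{lem:power}, $k[G^j]_{hP}\otimes_kN'$ is $a$-free for some $a$. Its homotopy fixed points vanish by Lemma \ref{lem:free}.
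\end{proof}

\begin{thebibliography}{CDD11}

\bibitem[BM19]{BM} L. Brantner and A. Mathew. Deformation theory and partition Lie algebras. arXiv:1904.07352.

\bibitem[Bou79]{Bousfield} A. K. Bousfield. The localization of spectra with respect to homology. \emph{Topology} 18 (1979), 257--281.

\bibitem[Car55]{Cartan} H. Cartan. \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}. S\'eminaire Henri Cartan, 1954--55.

\bibitem[CDD11]{CDD} G. Carlsson, C. L. Douglas and B. I. Dundas. Higher topological cyclic homology and the Segal conjecture for tori. \emph{Adv. Math.} 226 (2011), 1823--1874.

\bibitem[DGM13]{DGM} B. I. Dundas, T. G. Goodwillie and R. McCarthy. \emph{The local structure of algebraic K-theory}. Springer, 2013.

\bibitem[Fan26]{Fang} R. Fang. A note on higher topological Hochschild homology. arXiv:2603.10507.

\bibitem[Kle01]{Klein} J. R. Klein. The dualizing spectrum of a topological group. \emph{Math. Ann.} 319 (2001), 421--456.

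\bibitem[Kuh06]{Kuhn} N. J. Kuhn. Localization of Andr\'e--Quillen--Goodwillie towers, and the periodic homology of infinite loopspaces. \emph{Adv. Math.} 201 (2006), 318--378.

\bibitem[Lee92]{Lee} C.-N. Lee. Article on the stable cohomotopy of Postnikov complexes, \emph{Amer. J. Math.} 114 (1992).

\bibitem[Lin76]{Lin} T. Y. Lin. Duality and Eilenberg--Mac Lane spectra. \emph{Proc. Amer. Math. Soc.} 56 (1976), 291--299.

\bibitem[Lur18]{Lurie} J. Lurie. Elliptic cohomology II: Orientations. Preprint, 2018.

\bibitem[Mat71]{Mather} J. N. Mather. The vanishing of the homology of certain groups of homeomorphisms. \emph{Topology} 10 (1971), 297--298.

\bibitem[MM65]{MM} J. W. Milnor and J. C. Moore. On the structure of Hopf algebras. \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem[NS18]{NS} T. Nikolaus and P. Scholze. On topological cyclic homology. \emph{Acta Math.} 221 (2018), 203--409.

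\bibitem[Rog14]{Rognes} J. Rognes. Chromatic redshift. arXiv:1403.4838.

\bibitem[Vee18]{Veen} T. Veen. Detecting periodic elements in higher topological Hochschild homology. \emph{Geom. Topol.} 22 (2018), no. 2; arXiv:1312.5699.

\bibitem[Zha26a]{Zha1} J. Zha. Some chromatic height computations for homotopy fixed points of iterated topological Hochschild homology. arXiv:2610.33534.

\bibitem[Zha26b]{Zha2} J. Zha. Chromatic heights of homotopy fixed points of iterated topological Hochschild homology of connective spectra. arXiv:2611.23819.

\end{thebibliography}

\end{document}
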